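# The normal and Cohen–Macaulay null-cones of copies of a semisimple Lie algebra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra with adjoint group $G$. Let $\mathfrak b$ be a Borel subalgebra with nilradical $\mathfrak n$. The reduced null-cone of the diagonal action of $G$ on $\mathfrak g^r$ is
$$N_r(\mathfrak g)=G\cdot \mathfrak n^r\subset \mathfrak g^r .$$
For $\mathfrak{sl}_n$, it is the variety of $r$-tuples of simultaneously strictly triangularizable matrices.

**Previous results.** The nilpotent cone $N_1$ is normal (Kostant [Ko]) and has rational singularities (Hesselink [He]). Snowden [Sn] showed that $N_r(\mathfrak{sl}_2)$ has rational singularities for every $r$. Vilonen and Xue [VX] proved the same for $\mathfrak{sl}_3$, and gave three counterexamples:

* $N_2(\mathfrak{so}_5)$ is not normal;
* $N_3(\mathfrak{sl}_4)$ is not normal;
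* the normalization of $N_4(\mathfrak{sl}_6)$ does not have rational singularities.

Charbonnel and Zaiter [CZ, Theorem 1.1] proved that $N_r$ is Cohen–Macaulay if and only if it has rational singularities. Ngo [Ng] and Funck–Shotton [FS] treated related varieties of $3\times3$ matrices. To my knowledge, normality was undecided for pairs in $\mathfrak{sl}_n$ for every $n\ge4$, and for all $r\geq 2$ in types $D$ and $E$, among other cases.

**New results.** We decide every case.

**Theorem A.** *Let $\mathfrak g$ be simple and $r\ge2$. The following are equivalent.*

1. *$N_r(\mathfrak g)$ is normal.*
2. *$N_r(\mathfrak g)$ is Cohen–Macaulay.*
3. *$N_r(\mathfrak g)$ has rational singularities.*
4. *Either $\mathfrak g\in\{\mathfrak{sl}_2,\mathfrak{sl}_3\}$, or $r=2$ and $\mathfrak g\in\{\mathfrak{sl}_4,\mathfrak{sl}_5\}$.*

The null-cone of a direct sum is the product of the null-cones, so this also settles the semisimple case. In particular, the null-cone of pairs of $n\times n$ matrices is normal exactly when $n\le5$. By [CZ, Theorem 1.1], the same classification holds for the image of $G\times_B\mathfrak b^r$ in $\mathfrak g^r\times(\mathfrak b/\mathfrak n)^r$.

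**Theorem B.** *Suppose that $r\ge2$ and $n\ge10$, or that $r\ge4$ and $n\ge6$. Then the normalization of $N_r(\mathfrak{sl}_n)$ is not Cohen–Macaulay. In particular, it does not have rational singularities.*

The preprint [Za, Theorem 1.3] asserts that the normalization of $N_2(\mathfrak g)$ always has rational singularities. Theorem B shows that this is false. I do not claim that the bounds in Theorem B are optimal.

We start from the Koszul complex used in [He, VX]. The positive cases follow from two incompatible bounds on the height of a highest weight (§3). Outside type $A$, the obstruction is a pair of homologous components of a Springer fibre (§4). In type $A$, we find two explicit cohomology classes (§5) and propagate their consequences to higher rank (§§6–7).

## 2. Preliminaries

Let $X=G/B$, and take the roots of $B$ to be negative. We use the same symbol for a $B$-module, its homogeneous bundle on $X$, and pullbacks of that bundle. Thus $T=\mathfrak g/\mathfrak b$ is the tangent bundle and $\mathfrak n=\Omega^1_X$. Write $E^r=E^{\oplus r}$. Let $V_\lambda$ be the simple module of highest weight $\lambda$, and let $\operatorname{ht}\lambda$ be the sum of the coefficients of $\lambda$ in the simple roots.

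Put $w\cdot\chi=w(\chi+\rho)-\rho$. By Bott's theorem [Bo], if $V_\lambda$ occurs in $H^i(X,E)$, then $\lambda=w\cdot\chi$ for a weight $\chi$ of $E$ and some $w$ of length $i$.

The map $\varphi:Y_r=G\times_B\mathfrak n^r\to N_r$ is a resolution, and
$$H^m(Y_r,\mathcal O)=\bigoplus_j H^m(X,\operatorname{Sym}^j(T^r)).$$
The normalization of $\mathbb C[N_r]$ is $H^0(Y_r,\mathcal O)$. The Killing form identifies $\operatorname{Sym}(\mathfrak g^r)\to\operatorname{Sym}(T^r)$ with restriction of polynomials from $\mathfrak g^r$ to $\mathfrak n^r$. Taking degree zero in the last variable shows that non-normality of $N_r$, and non-vanishing of $H^m(Y_r,\mathcal O)$, both pass from $r$ to $r+1$.

We recall an observation from [CZ]. The map $\varphi$ is an isomorphism over the tuples whose span contains a regular nilpotent element. In $\mathfrak n^r$, the remaining tuples are those for which some simple root coordinate vanishes on all $r$ entries. They have codimension $r$. So for $r\ge2$, the direct image of $\omega_{Y_r}$ on the normalization is its canonical sheaf. Kempf's criterion [KKMS, p. 50] then gives
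$$\text{the normalization of }N_r\text{ is Cohen–Macaulay}\iff H^{>0}(Y_r,\mathcal O)=0. \tag{1}$$

Let $Z$ be $X$ or $Y_1$. In both cases $H^{>0}(Z,\mathcal O)=0$, by [Bo] and [He]. For $j\ge1$ and $m\ge0$, put
$$D^m_j=\operatorname{coker}\bigl(H^m(Z,\operatorname{Sym}^j(\mathfrak g^r))\to H^m(Z,\operatorname{Sym}^j(T^r))\bigr),$$
$$K^m_j=H^{j+m}(Z,\wedge^j(\mathfrak b^r)).$$
For $m\geq1$, we have $D^m_j=H^m(Z,\operatorname{Sym}^j(T^r))$.

**We take $Z=X$ except in §4.** Then $N_r$ is normal if and only if all $D^0_j$ vanish. It has rational singularities if and only if all $D^m_j$ vanish.

**Lemma 2.1.**

(a) *If $K^m_l=0$ for $1\le l\le j$, then $D^m_j=0$.*

(b) *If $K^{m+1}_l=0$ for $1\le l<j$, then $K^m_j$ is a quotient of $D^m_j$.*

*Proof.* The Koszul resolution of $R_0=\operatorname{Sym}^j(T^r)$ has terms $C_l=\operatorname{Sym}^{j-l}(\mathfrak g^r)\otimes\wedge^l(\mathfrak b^r)$, whose first factors are trivial bundles. Split it into exact sequences
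$$0\to R_{l+1}\to C_l\to R_l\to0,\qquad R_j=C_j.$$
Since $H^{m+1}(C_0)=0$, we have $D^m_j\cong H^{m+1}(R_1)$. Also $K^m_j=H^{m+j}(R_j)$. For $1\le l<j$, the connecting map $H^{m+l}(R_l)\to H^{m+l+1}(R_{l+1})$ is injective if $K^m_l=0$, and surjective if $K^{m+1}_l=0$. ∎

For $\mathfrak{sl}_n$, we take $B$ lower triangular and $V=\mathbb C^n$. The simple roots are $\alpha_i=e_i-e_{i+1}$, and weights of $G$ are integer vectors with sum zero.

## 3. Two height bounds and the positive cases

**Lemma 3.1.** *Let $\mathfrak g=\mathfrak{sl}_n$. If $V_\lambda$ occurs in $D^m_j$, then $\operatorname{ht}\lambda>j$.*

*Proof.* Put $E=\operatorname{Sym}^j(T^r)$. Some weight $\chi$ of $E$ equals $w^{-1}\cdot\lambda$, with $\ell(w)=m$. Hence $j\le\operatorname{ht}\chi\le\operatorname{ht}\lambda$, and the second inequality is strict if $m>0$. It remains to exclude the case $m=0$, $j=\operatorname{ht}\lambda$.

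The upper unitriangular group has a dense orbit through the base point of $X$. So evaluation at that point embeds the highest weight vectors of weight $\lambda$ in $H^0(X,E)$ into $E_\lambda$. It therefore suffices to show that $E_\lambda$ is spanned by restrictions to $\mathfrak n^r$ of highest weight vectors of weight $\lambda$ in $\mathbb C[\mathfrak g^r]_j$.

Write $\lambda=\sum\sigma_i\alpha_i$. Since $j=\sum\sigma_i$, the space $E_\lambda$ is spanned by the monomials in the entries $(x_t)_{i+1,i}$ having $\sigma_i$ factors with index $i$. Fix such a monomial $f$.

The sequence $\sigma_i=\lambda_1+\dots+\lambda_i$ is unimodal. For $1\le k\le q=\max\sigma_i$, we can therefore write
$$J_k=\{i:\sigma_i\ge k\}=\{a_k,\dots,b_k-1\}.$$
Then $\lambda^+=\sum e_{a_k}$ and $\lambda^-=\sum e_{b_k}$ are the positive and negative parts of $\lambda$.

Let $u$ be a word of length $l$ in $x_1,\dots,x_r$, and let $E_{ab}$ be a matrix unit. On $\mathfrak n^r$, the function $\operatorname{tr}(uE_{ab})$ vanishes if $b-a<l$. If $b-a=l$, it is a product of consecutive subdiagonal entries. So there are words $u_k$ of length $|J_k|$ with
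$$f=\prod_k\operatorname{tr}(u_kE_{a_kb_k})\quad\text{on }\mathfrak n^r.$$
Consider the equivariant map
$$\Psi:\operatorname{End}(V)^{\otimes q}\to\mathbb C[\mathfrak g^r]_j,\qquad A_1\otimes\dots\otimes A_q\mapsto\prod_k\operatorname{tr}(u_kA_k).$$

The tensor $\tau=\bigotimes_k E_{a_kb_k}$ is the only basis tensor of weight $\lambda$ whose image is nonzero on $\mathfrak n^r$. Indeed, suppose $\bigotimes_k E_{a'_kb'_k}$ is such a tensor. Then $b'_k-a'_k\ge|J_k|$ for all $k$, and comparing heights gives equality. The intervals $J'_k=\{a'_k,\dots,b'_k-1\}$ cover each $i$ exactly $\sigma_i$ times. Thus $J'_1\subset J_1$, so $J'_1=J_1$. Inductively, $J'_k=J_k$ for all $k$.

The highest weight vectors of weight $\lambda^+$ in $V^{\otimes q}$ form a nonzero $S_q$-stable space. The group $S_q$ permutes the basis tensors of this weight transitively. So some highest weight vector has a nonzero coefficient at $\bigotimes e_{a_k}$. The same holds for $\bigotimes e^*_{b_k}$ in $(V^*)^{\otimes q}$, with weight $-\lambda^-$.

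The tensor product of these two vectors is a highest weight vector of weight $\lambda$, with nonzero coefficient at $\tau$. Its image under $\Psi$ restricts to a nonzero multiple of $f$. ∎

**Lemma 3.2.** *Suppose $V_\lambda$ occurs in $K^m_j$. Then there are a set $I$ of positive roots and integers $0\le k_\gamma\le r$ for $\gamma\in I$, with $\sum k_\gamma\le j$, such that*
$$\operatorname{ht}\lambda-j+m\ \le\ \sum_{\gamma\in I}\bigl(k_\gamma(\operatorname{ht}\gamma-2)-\operatorname{ht}\gamma+1\bigr).\tag{2}$$
*Moreover, if a sum of two positive roots lies in $I$, then one of them lies in $I$.*

*Proof.* We have $\lambda=w\cdot\chi$ with $\ell(w)=j+m$ and $\chi=-\sum_{\beta>0}p_\beta\beta$, where $0\le p_\beta\le r$ and $\sum p_\beta\le j$. The set $I=\{\gamma>0:w^{-1}\gamma<0\}$ has $j+m$ elements and has the last property. Put $k_\gamma=p_{-w^{-1}\gamma}$.

For $\beta>0$, the root $-w\beta$ is either negative or in $I$. Also $\rho-w\rho=\sum_{\gamma\in I}\gamma$. Hence
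$$\operatorname{ht}\lambda\le\sum_{\gamma\in I}(k_\gamma-1)\operatorname{ht}\gamma.$$
Add the inequality $m-j=|I|-2j\le\sum_{\gamma\in I}(1-2k_\gamma)$. ∎

The summands in (2) are as follows.

| $\operatorname{ht}\gamma$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| summand | $-k_\gamma$ | $-1$ | $k_\gamma-2$ | $2k_\gamma-3$ | $3k_\gamma-4$ |
| maximum for $r=2$ | $0$ | $-1$ | $0$ | $1$ | $2$ |

**Proposition 3.3.** *In the cases listed in Theorem A(4), $N_r$ has rational singularities.*

*Proof.* By Lemma 2.1(a), it suffices to show that all $K^m_j$ vanish. Otherwise, take $j$ minimal such that $K^m_j\neq0$ for some $m\geq0$, and let $V_\lambda$ occur in this group. Lemmas 2.1(b) and 3.1 give $\operatorname{ht}\lambda>j$. So the left side of (2) is positive.

The table shows that the right side is at most zero for $n\le3$ with any $r$, and for $n=4$ with $r=2$. For $n=5$ and $r=2$, only the highest root can contribute positively, and it contributes at most $1$. If it lies in $I$, then so does $\alpha_1+\alpha_2$ or $\alpha_3+\alpha_4$, which contributes $-1$. Again the right side is at most zero, a contradiction. ∎

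We will need one more consequence of these bounds.

**Lemma 3.4.** *For $\mathfrak{sl}_6$ and $r=2$, we have $K^m_j=0$ whenever $m\ge1$ and $j\le5$.*

*Proof.* Take a counterexample with $j$ minimal, and let $V_\lambda$ occur in it. By Lemmas 2.1(b) and 3.1, the left side of (2) is at least $2$.

Let $n_h$ be the number of roots of height $h$ in $I$. The two roots of height $4$ are
$$(\alpha_1+\alpha_2)+(\alpha_3+\alpha_4),\qquad(\alpha_2+\alpha_3)+(\alpha_4+\alpha_5),$$
so $n_2\ge n_4$. The right side of (2) is therefore at most $-n_2+n_4+2n_5\le2$.

Equality must hold throughout. Thus $n_5=1$, $n_2=n_4$, and $k_\gamma=2$ for all $\gamma\in I$ of height at least $3$. The highest root has two decompositions into roots of heights $2$ and $3$, so $n_2+n_3\ge2$. Hence
$$j\ge2(n_3+n_4+n_5)\ge6,$$
a contradiction. ∎

## 4. Types other than $A$

In this section, $D^m_j$ and $K^m_j$ are taken with $Z=Y_1$ and $r=1$. Write $\pi:Y_1\to X$ for the projection. We have
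$$H^0(Y_2,\mathcal O)=\bigoplus_jH^0(Y_1,\operatorname{Sym}^jT).$$
So normality of $N_2$ implies $D^0_j=0$ for all $j$.

For nilpotent $x$, let $\mathcal B_x\subset Y_1$ be the Springer fibre. We also view it as a subvariety of $X$.

**Lemma 4.1.** *Suppose $\dim\mathcal B_x=q\ge1$, and $\mathcal B_x$ has two distinct $q$-dimensional components $C_1,C_2$ that are $G$-translates of each other in $X$. Then $K^0_j\ne0$ for some $1\le j\le q$.*

*Proof.* Choose resolutions $f_i:\widetilde C_i\to C_i$. Restriction of forms gives a map of sheaves on $Y_1$,
$$\wedge^q\mathfrak n=\pi^*\Omega_X^q\longrightarrow\mathcal F=f_{1*}\omega_{\widetilde C_1}\oplus f_{2*}\omega_{\widetilde C_2}.$$
By Grauert–Riemenschneider vanishing, $H^q(\mathcal F)=\bigoplus_iH^q(\widetilde C_i,\omega)$. Integration identifies this with $\mathbb C^2$. We obtain
$$\iota:H^q(Y_1,\wedge^q\mathfrak n)\to\mathbb C^2.$$

We claim that $\iota$ is onto. Let $\mathcal K$ and $\mathcal I$ be the kernel and image of the sheaf map. Its cokernel has support of dimension less than $q$, so $H^q(\mathcal I)\to H^q(\mathcal F)$ is onto. The $\mathbb C[N_1]$-module $H^q(\mathcal I)$ is supported at $x$. The localization of $H^{q+1}(\mathcal K)$ at $x$ is zero by the theorem on formal functions, since $\dim\mathcal B_x=q$. So the connecting map $H^q(\mathcal I)\to H^{q+1}(\mathcal K)$ is zero. This proves the claim.

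Now suppose that $H^j(Y_1,\wedge^j\mathfrak b)=0$ for $1\le j\le q$. The bundle $\mathfrak h=\mathfrak b/\mathfrak n$ is trivial, and there is an exact sequence
$$0\to\wedge^q\mathfrak n\to\wedge^q\mathfrak b\to\wedge^{q-1}\mathfrak b\otimes\mathfrak h\to\dots\to\operatorname{Sym}^q\mathfrak h\to0.$$
By the assumed vanishing, its iterated connecting map
$$\mathbb C[N_1]\otimes\operatorname{Sym}^q\mathfrak h\to H^q(Y_1,\wedge^q\mathfrak n)$$
is onto. The sequence is pulled back from $X$, so the target is generated over $\mathbb C[N_1]$ by classes from $H^q(X,\Omega^q_X)$.

These classes have equal integrals over $C_1$ and $C_2$, because $G$ is connected. Functions on $N_1$ are constant on $\mathcal B_x$. So the image of $\iota$ lies in the diagonal of $\mathbb C^2$, a contradiction. ∎

**Lemma 4.2.** *For a simple Lie algebra that is not simply laced, the hypothesis of Lemma 4.1 holds for some $x$ with $q=1$. In types $D_n$ $(n\geq4)$, $E_6$, $E_7$ and $E_8$, it holds for some $x$ with $q=3$.*

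*Proof.* A subregular Springer fibre is a union of lines, each of which is a fibre of $X\to G/P_\alpha$ for a minimal parabolic $P_\alpha$. In types $B_n,C_n,F_4,G_2$, its dual graph is $A_{2n-1},D_{n+1},E_6,D_4$, respectively [Sl, §6.3]. There are more lines than simple roots, so two of the lines are $G$-translates.

In type $D_n$, take $x$ of Jordan type $(2n-5,3,1,1)$, with mutually orthogonal blocks. Its centralizer has dimension $n+6$, so $\dim\mathcal B_x=3$. Identify $X$ with the variety of isotropic flags $W_1\subset\dots\subset W_{n-1}$.

For $i\le n-4$, let $W_i$ be the $x$-stable subspace of dimension $i$ in the first block. On $W_{n-4}^\perp/W_{n-4}$, the Jordan type is $(3,3,1,1)$. The two blocks of size $1$ span a plane with two isotropic lines. Either line, together with the kernels of the two blocks of size $3$, spans an isotropic $3$-space killed by $x$. This gives two choices of $W_{n-1}$.

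For each choice, every flag in $W_{n-1}/W_{n-4}$ gives a point of $\mathcal B_x$. We obtain two distinct $3$-dimensional components. They are fibres of the same map $X\to G/P$, so they are $G$-translates.

In type $E_n$, take $x$ in the orbit $E_n(a_3)$. By the tables of the Springer correspondence [Ca, §13.3], $\dim\mathcal B_x=3$, the component group of $G^x$ is $\mathbb Z/2$, and its nontrivial character occurs in $H^6(\mathcal B_x,\mathbb C)$. The corresponding Weyl group characters are $\phi_{15,5}$, $\phi_{21,6}$ and $\phi_{28,8}$ for $n=6,7,8$. Thus $G^x$ permutes the components nontrivially. ∎

**Proposition 4.3.** *If $\mathfrak g$ is simple and not of type $A$, then $N_2(\mathfrak g)$ is not normal.*

*Proof.* Suppose that $N_2$ is normal, so that all $D^0_j$ vanish. Lemma 2.1(b) gives $K^0_1=0$. If $\mathfrak g$ is not simply laced, this contradicts Lemmas 4.1 and 4.2. So assume that $\mathfrak g$ has type $D$ or $E$.

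*Step 1: $H^{>0}(Y_1,T)=0$.* Broer [Br] proved that $H^{>0}(Y_1,\mathcal L_\mu)=0$ for the line bundle of any dominant weight $\mu$. In particular this holds for the highest root. We recall how it extends to all positive roots.

If $\beta$ is another positive root, choose a simple root $\alpha$ with $\langle\beta,\alpha^\vee\rangle=-1$. Consider the exact sequence on $X$
$$0\to\operatorname{Sym}^{k-1}T\otimes\mathcal L_{\beta+\alpha}\to\operatorname{Sym}^kT\otimes\mathcal L_\beta\to\operatorname{Sym}^k(\mathfrak g/\mathfrak p_\alpha)\otimes\mathcal L_\beta\to0.$$
The last term has no cohomology, since it is a sum of copies of $\mathcal O(-1)$ on each fibre of $X\to G/P_\alpha$. Descending induction on height gives $H^{>0}(Y_1,\mathcal L_\beta)=0$ for all positive roots. These line bundles filter $T$.

*Step 2: $D^1_2=0$.* Let $\mathcal D_X$ be the sheaf of differential operators, with order filtration $F_j\mathcal D_X$. Put
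$$\mathcal M=\mathcal D_X\otimes_{\mathcal O_X}\pi_*\mathcal O_{Y_1},\qquad \mathcal M_j=F_j\mathcal D_X\otimes_{\mathcal O_X}\pi_*\mathcal O_{Y_1}.$$
Then $H^i(X,\mathcal M_j/\mathcal M_{j-1})=H^i(Y_1,\operatorname{Sym}^jT)$.

Since $D^0_j=0$, every global section of $\mathcal M_j/\mathcal M_{j-1}$ comes from $\operatorname{Sym}^j\mathfrak g\otimes\mathbb C[N_1]$. It therefore lifts to $\mathcal M_j$, by means of $U(\mathfrak g)\to H^0(X,\mathcal D_X)$. So all the maps $H^1(\mathcal M_{j-1})\to H^1(\mathcal M_j)$ are injective.

Their direct limit is $H^1(\mathcal M)$. This is zero, because quasi-coherent left $\mathcal D_X$-modules on a flag variety have no higher cohomology [BB]. Hence $H^1(\mathcal M_2)=0$, and $D^1_2=H^1(\mathcal M_2/\mathcal M_1)$ embeds in $H^2(\mathcal M_1)$. The latter group vanishes by Step 1 and $H^2(Y_1,\mathcal O)=0$.

*Step 3.* Apply Lemma 2.1(b) three times. Step 1 gives $K^1_1=K^2_1=0$. Step 2 then gives $K^1_2=0$. Finally, the vanishing of the $D^0_j$ gives $K^0_1=K^0_2=K^0_3=0$. This contradicts Lemmas 4.1 and 4.2. ∎

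## 5. Two cohomology classes in type $A$

We return to $Z=X$. In this section $r=2$.

**Proposition 5.1.**

(a) *For $\mathfrak{sl}_6$, the module $V_{(1,1,0,0,-1,-1)}$ occurs in $K^0_6$.*

(b) *For $\mathfrak{sl}_{10}$, the module $V_{(1,1,1,0,0,0,0,-1,-1,-1)}$ occurs in $K^1_{11}$.*

For a $B$-module $E$, we have
$$\operatorname{Hom}_G(V_\lambda,H^i(X,E))=H^i(\mathfrak b,\mathfrak h;V_\lambda^*\otimes E),$$
where $\mathfrak h\subset\mathfrak b$ is a Cartan subalgebra [Bo]. The Bernstein–Gelfand–Gelfand resolution [BGG] computes the right side by a complex with terms $\bigoplus_{\ell(w)=i}E_{w\cdot\lambda}$. Its differential links $w$ and $w'$ only if they differ by a reflection. This gives the following criterion.

> $(*)$ If $E_{w\cdot\lambda}\ne0$, and $E_{tw\cdot\lambda}=0$ for every reflection $t$, then $V_\lambda$ occurs in $H^{\ell(w)}(X,E)$.

Use $\rho=(-1,\dots,-n)$, and write $w(\lambda+\rho)=-y$. Then $y$ is a rearrangement of the increasing sequence $(a-\lambda_a)_{a=1}^n$. Its number of inversions is $\ell(w)$, and reflections transpose two of its entries. Put $d_a=y_a-a$, so that $w\cdot\lambda=-d$.

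Call $y$ *$j$-admissible* if $-d$ is a weight of $\wedge^j(\mathfrak b^2)$. In that case there is a directed multigraph on $\{1,\dots,n\}$ with these properties:

* every arrow $a\to b$ has $a<b$, and occurs at most twice;
* there are at most $j$ arrows;
* $d_a$ is the out-degree of $a$ minus its in-degree.

Conversely, such a graph with exactly $j$ arrows shows that $y$ is $j$-admissible. Every such graph satisfies the following.

**(F1)** The partial sum $c_s=d_1+\dots+d_s$ is the number of arrows $a\to b$ with $a\le s<b$. In particular, $c_s\ge0$.

**(F2)** We have $\frac12\sum|d_a|=\sum_{d_a>0}d_a\le j$. If equality holds, every arrow goes from a vertex with $d_a>0$ to a vertex with $d_b<0$.

*Proof of Proposition 5.1.* For (a), take $j=6$ and
$$y=(1,4,7,0,3,6),\qquad d=(0,2,4,-4,-2,0),\qquad (c_1,c_2,c_3)=(0,2,6).$$
This $y$ has $6$ inversions. It is admissible, using the double arrows $2\to4$, $3\to4$ and $3\to5$.

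For (b), take $j=11$ and
$$y=(1,2,5,7,11,0,4,6,9,10),\qquad d=(0,0,2,3,6,-6,-3,-2,0,0),$$
so that $(c_1,\dots,c_5)=(0,0,2,5,11)$. This $y$ has $12$ inversions. It is admissible, using the double arrows $3\to6$, $4\to6$, $5\to6$, $5\to7$, $5\to8$ and the single arrow $4\to7$.

Sorting $y$ gives the stated $\lambda$ in each case. By $(*)$, it remains to show that transposing the entries in any two positions $a<b$ destroys admissibility.

The involution $y\mapsto(n+1-y_{n+1-a})_a$ preserves admissibility and fixes both sequences. So we may work up to the symmetry $(a,b)\mapsto(n+1-b,n+1-a)$.

*Case 1: $y_a<y_b$.* Both original sequences have equality in (F2). The transposition increases $\frac12\sum|d_i|$ by the length of $[a,b]\cap[y_a,y_b]$. So admissibility requires $y_a\ge b$ or $y_b\le a$, and then equality in (F2) persists. By symmetry, assume $y_a\ge b$.

In (a), the only such pair is $(2,3)$. It changes $(d_2,d_3)$ to $(5,1)$. By (F2), vertex $2$ can send arrows only to $4$ and $5$, so $d_2\le4$. This is a contradiction.

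In (b), the pairs are $(3,4)$, $(3,5)$ and $(4,5)$. They change $(d_3,d_4,d_5)$ to $(4,1,6)$, $(8,3,0)$ and $(2,7,2)$, respectively. By (F2), all arrows go from $\{3,4,5\}$ to $\{6,7,8\}$. Since $d_6=-6$, each of $3,4,5$ sends two arrows to $6$. Hence $2\le d_3,d_4,d_5\le6$, which fails in all three cases.

*Case 2: $y_a>y_b$.* The transposition lowers each of $c_a,\dots,c_{b-1}$ by $y_a-y_b$.

In (a), the inversions up to symmetry are $(1,4)$, $(2,4)$, $(3,4)$ and $(2,5)$. The first three lower $c_a=0,2,6$ by $1,4,7$, contradicting (F1). The last gives $c_1=0$, $c_2=1$ and $d_4=-4$. But $c_1=0$ and $d_4=-4$ force a double arrow $2\to4$, so $c_2\ge2$.

In (b), the inversions up to symmetry are $(a,6)$ for $a\le5$, together with $(3,7)$ and $(4,7)$. For $a\le4$, the pair $(a,6)$ lowers $c_a=0,0,2,5$ by $1,2,5,7$, contradicting (F1). In the other three cases $c_1=c_2=0$, so no arrow starts at $1$ or $2$.

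* The pair $(5,6)$ gives $d_5=-5$. But vertex $5$ receives at most four arrows.
* The pairs $(3,7)$ and $(4,7)$ keep $d_6=-6$. This forces double arrows $3\to6$ and $4\to6$, so $c_3\ge2$ and $c_4\ge4$. But $(3,7)$ gives $c_3=1$, and $(4,7)$ gives $c_4=2$. ∎

## 6. Non-normality in type $A$

Call a regular map from $Y_r$ to a vector space *polynomial* if it is the pullback of a polynomial map on $\mathfrak g^r$. If a non-polynomial regular map exists, then $N_r$ is not normal.

**Lemma 6.1.** *Let $r\ge2$. If there is a non-polynomial equivariant regular map $F:Y_r(\mathfrak{sl}_n)\to\operatorname{End}(\mathbb C^n\otimes\mathbb C^n)$, then there is one for $n+1$.*

*Proof.* A point of $Y_r(\mathfrak{sl}_{n+1})$ consists of a complete flag $W_\bullet$ in $W=\mathbb C^{n+1}$ and a tuple $x$ with $x_tW_i\subset W_{i-1}$. By equivariance, $F$ can be evaluated on the restriction of these data to $W_n$. Define $F'(W_\bullet,x)$ as the composite
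$$W\otimes W\xrightarrow{\,x_1\otimes x_2\,}W_n\otimes W_n\xrightarrow{\,F(W_{\le n},\,x|_{W_n})\,}W_n\otimes W_n\subset W\otimes W.$$
The map $F'$ is regular and equivariant.

Fix $v_1,\dots,v_r\in\mathbb C^n$. Extend any point of $Y_r(\mathfrak{sl}_n)$ by setting $W_n=\mathbb C^n$ and $x_te_{n+1}=v_t$. Then
$$F'(e_{n+1}\otimes e_{n+1})=F(v_1\otimes v_2).$$
Since $v_1$ and $v_2$ are arbitrary, $F$ would be polynomial if $F'$ were. ∎

**Proposition 6.2.** *The variety $N_r(\mathfrak{sl}_n)$ is not normal if $r\ge2$ and $n\ge6$, or if $r\ge3$ and $n\ge4$.*

*Proof.* Let $\lambda=(1,1,0,\dots,0,-1,-1)$. For $(n,r)=(6,2)$, Lemmas 3.4 and 2.1(b) show that $K^0_6$ is a quotient of $D^0_6$. So $V_\lambda$ occurs in $D^0_6$, by Proposition 5.1(a).

For $n=4$, Vilonen and Xue [VX, §6.3] show that $V_\lambda$ occurs in the cokernel of $\mathfrak g^{\otimes3}\to H^0(X,T^{\otimes3})$. This cokernel is a summand of $D^0_3$ for $r=3$.

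In both cases, $H^0(Y_r,\mathcal O)$ contains a copy of $V_\lambda$ that is not contained in $\mathbb C[N_r]$. It defines a non-polynomial equivariant map
$$Y_r\to V_\lambda^*\subset\operatorname{End}(V\otimes V).$$
Apply Lemma 6.1 repeatedly, and then increase $r$. ∎

**Proof of Theorem A.** Proposition 3.3 gives (4)⇒(3). The equivalence (2)⇔(3) is [CZ, Theorem 1.1(iii)], and (3)⇒(1) holds by definition. Propositions 4.3 and 6.2 give (1)⇒(4), since non-normality persists as $r$ increases. ∎

## 7. The normalization

**Lemma 7.1.** *Let $\mathfrak g=\mathfrak{sl}_n$. If $V_\lambda$ occurs in $H^*(X,\wedge^j(\mathfrak b^2))$, with $\lambda_2\ge2$ and $\lambda_{n-1}\le-2$, then $j\ge n+2$.*

*Proof.* Choose a $j$-admissible rearrangement $y$ of $(a-\lambda_a)_a$. For $s\in\mathbb Z$, let $t_s$ be the number of $a$ with $\min(a,y_a)\le s<\max(a,y_a)$. By (F2),
$$\sum_st_s=\sum_a|d_a|\le2j.$$
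The two smallest entries of $y$ are at most $-1$ and $0$. The two largest are at least $n+1$ and $n+2$. So $t_{-1}+t_0+t_n+t_{n+1}\ge6$.

We claim that $t_s\ge2$ for $1\le s\le n-1$. Suppose no $a\le s$ has $y_a>s$. Then $c_s\ge0$ forces $\{y_1,\dots,y_s\}=\{1,\dots,s\}$. The two smallest entries then lie in positions greater than $s$, so $t_s\ge2$. The symmetric argument applies if no $a>s$ has $y_a\le s$. Otherwise there is an index of each kind, and again $t_s\ge2$.

Thus $2j\ge6+2(n-1)$. ∎

**Lemma 7.2.** *Fix $r$ and $m\ge1$, and put $M_n=H^m(Y_r(\mathfrak{sl}_n),\mathcal O)$. If $M_n$ contains some $V_\lambda$ with $\lambda_{n-1}\ge-1$, then $M_{n+1}$ contains some $V_\Lambda$ with $\Lambda_n\ge-1$.*

*Proof.* By Lemma 3.1, $\lambda\ne0$. So
$$\lambda=(\nu,0^a,(-1)^b,-\kappa),$$
where $\nu$ has positive entries, $a,b\ge0$ and $\kappa\ge1$. Among the weights of this form occurring in $M_n$ with the given $\nu$, choose one with $\kappa$ maximal. This is possible because $\kappa\le|\nu|$. Put
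$$\Lambda=(\nu,0^{a+1},(-1)^b,-\kappa).$$

Let primes refer to $GL_{n+1}$, and let $P\supset B'$ have Levi subgroup $GL_n\times GL_1$. The submodule $\mathfrak p/\mathfrak b'\subset T'$ defines an increasing filtration of $\operatorname{Sym}((T')^r)$, finite in each degree. Its graded pieces are
$$Q_s=\operatorname{Sym}(T^r)\otimes\operatorname{Sym}^s(V^r)\otimes\mathbb C_{-se_{n+1}},\qquad s\ge0.$$
The unipotent radical of $P$ acts trivially on $Q_s$. So its $i$-th direct image on $GL_{n+1}/P=\mathbb P^n$ is the bundle of the Levi module
$$H^i(Y_r(\mathfrak{sl}_n),\mathcal O)\otimes\operatorname{Sym}^s(V^r)\otimes\mathbb C_{-se_{n+1}}.$$

By Bott's theorem, the simple Levi module of highest weight $(\mu,-s)$ contributes $V_\Lambda$ to $H^p(\mathbb P^n,-)$ exactly when
$$s=-\Lambda_{n+1-p}-p,\qquad \mu=(\Lambda_1,\dots,\Lambda_{n-p},\Lambda_{n-p+2}-1,\dots,\Lambda_{n+1}-1).$$
Since $s\ge0$ and $\Lambda_n\ge-1$, there are at most two possibilities:

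1. $p=0$, $s=\kappa$ and $\mu=(\nu,0^{a+1},(-1)^b)$;
2. $b\ge1$, $p=1$, $s=0$ and $\mu=(\nu,0^{a+1},(-1)^{b-1},-\kappa-1)$.

For each $s$, at most one $p$ contributes. Hence the Leray spectral sequence of $Q_s$ degenerates on the $\Lambda$-isotypic part. Only $Q_0$ and $Q_\kappa$ contribute, so the filtration gives an exact sequence of isotypic parts
$$(M_{n+1})_{[\Lambda]}\to H^m(X',Q_\kappa)_{[\Lambda]}\to H^{m+1}(X',Q_0)_{[\Lambda]}.$$

The middle term is nonzero: by Pieri's rule, the module $V_\mu$ in (1) occurs in $V_\lambda\otimes\operatorname{Sym}^\kappa V$. The last term is zero: the module $V_\mu$ in (2) does not occur in $M_n$, by maximality of $\kappa$. So $V_\Lambda$ occurs in $M_{n+1}$. ∎

**Proof of Theorem B.** Take $(n,r)=(10,2)$. Let $j$ be minimal such that $K^m_j\ne0$ for some $m\ge1$. By Proposition 5.1(b), $j\le11$. Let $V_\lambda$ occur in $K^m_j$. By Lemma 2.1(b), it occurs in $H^m(Y_2,\mathcal O)$.

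Lemma 7.1 gives $\lambda_2\le1$ or $\lambda_9\ge-1$. The diagram automorphism exchanges these two conditions, so we may assume the second. Lemma 7.2 now gives $H^m(Y_2(\mathfrak{sl}_n),\mathcal O)\ne0$ for all $n\ge10$.

For $\mathfrak{sl}_6$, Vilonen and Xue [VX, §6.4] show that $V_{(1,1,1,-1,-1,-1)}$ occurs in $H^1(X,T^{\otimes4})$, which is a summand of $H^1(Y_4,\mathcal O)$. Lemma 7.2 gives $H^1(Y_4(\mathfrak{sl}_n),\mathcal O)\ne0$ for all $n\ge6$.

Both conclusions persist as $r$ increases. The equivalence (1) of §2 completes the proof. ∎
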